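\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\sD}{\mathsf D}
\newcommand{\p}{\partial}

\title{Tensor fields and odd symplectic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khudaverdian and Voronov proved that the Berezinian of an odd symplectic matrix $J$ is $(\det J_{00})^2$. We show that, in every representation of the odd symplectic supergroup, the Berezinian of every $\GL(n)$-invariant diagonal block is a power of $\det J_{00}$, and we give an exact criterion for a supergroup to behave in this way. We then find all invariant linear differential operators between tensor bundles on an odd symplectic manifold, with no assumptions on the fibres. Those of first order are induced by the de Rham differential. Those of second order reduce to the canonical odd Laplacian, with an explicit correction in dimension $2|2$. There are none of higher order. For natural bundles of orders $r$ and $r'$, the sharp bound on the order of an invariant operator is $r+r'$.
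\end{abstract}

\maketitle

The geometry behind the Batalin--Vilkovisky formalism~\cite{BV} assigns a special role to half-densities. An odd symplectic manifold has no invariant volume form, and yet, as Khudaverdian found~\cite{Kh}, half-densities on it carry an invariant second order operator $\Delta$. \v{S}evera~\cite{Se1} obtained $\Delta$ from the two differentials $d$ and $\omega$ acting on forms. For later accounts and developments see~\cite{Ca,Se2,BF}.

Khudaverdian and Voronov~\cite{KV} traced the tensor nature of half-densities to the identity
\begin{equation}\label{eq:KV}
\Ber J=(\Ber J_{00})^2 .
\end{equation}
Here $J$ belongs to the odd symplectic (periplectic) supergroup $\Pe(V)$, and the blocks refer to a decomposition $V=V_0\oplus V_1$ into Lagrangian subspaces. If $V_0$ is the even part of $V$, the right-hand side is $(\det J_{00})^2$. They also explained that the invariance of $\Delta$ is the invariance of the de Rham differential of a manifold $M$ under all canonical transformations of $\Pi T^*M$.

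In this paper we extend both statements from half-densities to arbitrary tensors. Take any representation $\rho$ of $\Pe(V)$ and any direct summand of it with respect to the subgroup $\GL(V_0)$. Let $\rho(J)'$ be the diagonal block of $\rho(J)$ cut out by this summand. We prove that
\begin{equation}\label{eq:main}
\Ber\rho(J)'=(\Ber J_{00})^k ,
\end{equation}
where the integer $k$ can be read off from block-diagonal $J$ (Theorem~\ref{thm:minor}). Formula~\eqref{eq:KV} is the case of the whole defining representation. Theorem~\ref{thm:conv} gives the converse: a necessary and sufficient condition on a supergroup for all such minors to be independent of the odd coordinates. Among the classical series it singles out the odd symplectic one.

The invariance of $\Delta$ and $d$ raises the question of what else is invariant. For ordinary and for even symplectic manifolds it was answered by Rudakov~\cite{Ru1,Ru2}; see also~\cite{Te,BDK}. The odd symplectic case with irreducible fibres was studied by Kochetkov~\cite{Ko1,Ko2}. We know his notes only through the survey~\cite{GLS} and claim no novelty for that case. However, representations of $\Pe(V)$ are not completely reducible, and irreducible fibres do not determine the general answer. The survey~\cite{GLS} points out the need to treat indecomposable fibres, infinite-dimensional fibres and bundles depending on higher jets. For an even symplectic form on a supermanifold, indecomposable fibres were considered by Shmelev~\cite{Sh}.

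We give the answer for all tensor bundles, in every dimension and for any fibres (Theorems~\ref{thm:order}, \ref{thm:second} and~\ref{thm:first}). For bundles depending on higher jets we find the sharp bound on the order (Theorem~\ref{thm:order}). Multilinear operators are not considered.

\section{Recollection of natural bundles}

Let $x^i,\xi_i$ be Darboux coordinates on an odd symplectic manifold of dimension $n|n$, $n\ge1$, so that $\omega=dx^id\xi_i$ and $\Delta=\p^2/\p x^i\p\xi_i$. All our questions are local. The scalars are complex.

We shall encode differential operators by their action on exponentials, as is done with $\lambda$-brackets and Lie pseudoalgebras (compare~\cite{BDK}). A \emph{covector} is a collection $p=(p_i,\pi^i)$ of even indeterminates $p_i$ and odd indeterminates $\pi^i$. An identity between polynomials in covectors stands for the identities between their coefficients. Odd scalars anticommute with odd operators. For a polynomial $R$ we write
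\[
R(\eta,p)=R(\eta+p)-R(\eta)-R(p).
\]
If $R$ is a quadratic form, this expression is bilinear and symmetric, and $R(p,p)=2R(p)$.

Put $e_p=\exp(x^ip_i+\xi_i\pi^i)$. An operator $D$ with constant coefficients multiplies $e_p$ by its \emph{symbol} $D(p)$. The symbol of $\Delta$ is the odd quadratic form
\[
q(p)=p_i\pi^i .
\]
Multiplication by $q$ is a Koszul differential on polynomials in $p$. Its cohomology is spanned by $\pi^1\cdots\pi^n$; compare~\cite{Se1} and~\cite[\S2]{KV}.

The Hamiltonian vector field of a function $f$ is $X_f=[\Delta,f]-\Delta(f)$. Thus $X_{e_\eta}e_p=q(\eta,p)e_{\eta+p}$.

A vector bundle is \emph{natural of order $\le r$} (where $r\geq1$) if its transition functions are given by a representation of the $r$-jets of canonical transformations. In Darboux coordinates its sections are functions with values in a superspace $F$. The Lie derivative $L_f$ differs from $X_f$ by a combination of the derivatives of $f$ of orders $2,\dots,r+1$. In other words,
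\begin{equation}\label{eq:lie}
L_{e_\eta}(e_pv)=\bigl(q(\eta,p)+E(\eta)\bigr)e_{\eta+p}v,\qquad v\in F,
\end{equation}
where $E$ is an odd polynomial with coefficients in $\End F$ whose terms have degrees $2,\dots,r+1$. The commutation relations of the Lie derivatives amount to
\begin{equation}\label{eq:rel}
E(\eta)E(\zeta)+E(\zeta)E(\eta)=q(\eta,\zeta)E(\eta,\zeta).
\end{equation}
We take \eqref{eq:lie} and \eqref{eq:rel} as the definition, and we allow $F$ to be infinite-dimensional.

For $r=1$ we speak of \emph{tensor bundles}. Then $E$ is quadratic, and \eqref{eq:rel} are the defining relations of the enveloping algebra $U=U(\pe(n))$. So the fibre of a tensor bundle is an arbitrary $U$-module. The coefficients of the monomials $p_i\pi^j$ in $E$ span the even part $\gl(n)$ of $\pe(n)$.

Densities of weight $\lambda$ have $E=2\lambda q$. It is convenient to compare every bundle with half-densities by setting
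\[
N=E-q .
\]
The polynomial $N$ also satisfies~\eqref{eq:rel}.

Let $D$ be a linear differential operator of finite order between natural bundles with fibres $F$ and $F'$. (Primes will mark the objects attached to $F'$.) We call $D$ \emph{invariant} if it supercommutes with all $L_f$. Taking $f$ linear, we see that such an operator has constant coefficients. We may treat its even and odd parts separately and reverse the parity of $F'$ if necessary, so \emph{we assume that $D$ is odd}. Invariance then means that
\begin{equation}\label{eq:inv}
D(\eta+p)\bigl(q(\eta,p)+E(\eta)\bigr)+\bigl(q(\eta,p)+E'(\eta)\bigr)D(p)=0 .
\end{equation}
In terms of $s=\eta+p$ this becomes
\begin{equation}\label{eq:inv2}
\begin{split}
&D(s)\bigl(q(s)-q(p)+N(s-p)\bigr)\\
&\qquad\qquad=-\bigl(q(s)-q(p)+N'(s-p)\bigr)D(p).
\end{split}
\end{equation}

\section{Uniqueness of the odd Laplacian}

The two sides of~\eqref{eq:inv2} have small degree in different variables. This already bounds the order of $D$.

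\begin{thm}\label{thm:order}
An invariant operator between natural bundles of orders $\le r$ and $\le r'$ has order at most $r+r'$. The bound is attained for all $n,r,r'\ge1$.
\end{thm}

\begin{proof}
Let $B(s,p)$ be the common value of the two sides of~\eqref{eq:inv2}. The left-hand side has degree at most $r+1$ in $p$, and the right-hand side has degree at most $r'+1$ in $s$. Hence $B$ has total degree at most $r+r'+2$.

Substitute $p=s-\eta$. Since $N$ has no terms of degree less than $2$, the part of $B$ linear in $\eta$ is $D(s)q(\eta,s)$. The coefficient of the first odd component of $\eta$ in it is $\pm s_1D(s)$, where $s_1$ is an even indeterminate. Therefore $\deg D+2\le r+r'+2$.

The bundle of $m$-jets of half-densities is natural of order $\le m+1$, and the prolongation $j^m$ is invariant. The formal adjoint $(j^m)^*$ is also invariant. It takes values in half-densities and is defined on the dual of the jet bundle tensored with volume forms. The symbol of $j^{r'-1}\circ\Delta\circ(j^{r-1})^*$ has an entry $\pm p_1^{\,r+r'-2}q(p)$, so this operator has order $r+r'$.
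\end{proof}

From now on we deal with tensor bundles. Equation~\eqref{eq:inv} is then homogeneous, so each homogeneous component of an invariant symbol is invariant. By Theorem~\ref{thm:order},
\[
D=D_0+D_1+D_2,\qquad \deg D_k=k .
\]
The invariant $D_0$ are simply the morphisms of $U$-modules. We describe $D_2$ here and $D_1$ in Section~\ref{sec:forms}.

For $n=2$, put $\nu(p)=\pi^1\pi^2$, and let $Y$, $Y'$ be the coefficients of $\nu$ in $E$, $E'$. These are odd operators. For $n\ne2$, put $\nu=0$ and $Y=Y'=0$.

\begin{thm}\label{thm:second}
The odd invariant operators with quadratic symbol between two tensor bundles are exactly the operators
\begin{equation}\label{eq:DC}
D_C(p)=q(p)\,C+\nu(p)\,(Y'C-CY),
\end{equation}
where $C\colon F\to F'$ is an even linear map such that
\begin{equation}\label{eq:C}
CN(p)=\nu(p)\,CY,\qquad N'(p)C=\nu(p)\,Y'C .
\end{equation}
In particular, for $n\ne2$ every such operator is a composition of a morphism to a sum of copies of the bundle of half-densities, the operator $\Delta$, and a morphism from that sum.
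\end{thm}

\begin{proof}
We have $N(s-p)=N(s)-N(s,p)+N(p)$. Separate~\eqref{eq:inv2} according to the bidegree in $(s,p)$. The bidegrees $(3,1)$, $(1,3)$ and $(2,2)$ give
\begin{gather}
D(s)N(s,p)=0,\qquad N'(s,p)D(p)=0,\label{eq:31}\\
D(s)\bigl(N(p)-q(p)\bigr)+\bigl(N'(s)+q(s)\bigr)D(p)=0.\label{eq:22}
\end{gather}
Setting $s=p$ in~\eqref{eq:31} gives $D(p)N(p)=0=N'(p)D(p)$. In view of this, each of the bidegrees $(4,0)$ and $(0,4)$ says that
\begin{equation}\label{eq:40}
q(p)D(p)=0 .
\end{equation}
So invariance is equivalent to \eqref{eq:31}--\eqref{eq:40}.

\emph{Let us check that $D_C$ is invariant.} For $n\ne2$ this is immediate. Let $n=2$. Polarizing $q\nu=0$ and $\nu^2=0$, we obtain
\begin{gather}
q(s)\nu(s,p)+\nu(s)q(s,p)=0,\qquad \nu(s)\nu(s,p)=0,\label{eq:pol1}\\
q(s)\nu(p)+q(s,p)\nu(s,p)+q(p)\nu(s)=0.\label{eq:pol2}
\end{gather}
If the even components of $\zeta$ vanish, then $q(\zeta)=0$ and $N(\zeta)=\nu(\zeta)Y$. Relation~\eqref{eq:rel} for two such covectors gives $Y^2=0$, and likewise $Y'^2=0$.

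Now write~\eqref{eq:rel} for $N$, with such a $\zeta$ and an arbitrary $\eta$, and multiply it by $C$ on the left. By~\eqref{eq:C} and~\eqref{eq:pol2}, the result is $CYN=-q\,CY$. In the same way $N'Y'C=-q\,Y'C$. Hence, with $C_1=Y'C-CY$,
\begin{equation}\label{eq:C1}
C_1N=q\,CY+\nu\,Y'CY,\qquad N'C_1=-q\,Y'C-\nu\,Y'CY .
\end{equation}
Equations~\eqref{eq:31} follow from \eqref{eq:C}, \eqref{eq:C1} and~\eqref{eq:pol1}. The first summand in~\eqref{eq:22} equals
\[
-q(s)q(p)\,C+q(s)\nu(p)\,CY+\nu(s)q(p)\,Y'C+\nu(s)\nu(p)\,Y'CY,
\]
and the second summand is its negative. Equation~\eqref{eq:40} is clear.

\emph{Conversely, let $D$ be invariant.} By~\eqref{eq:40} and the description of the cohomology of $q$, we have $D=qC+\nu C'$ for some linear maps $C$ and $C'$.

In the first equation~\eqref{eq:31}, take the terms of degree one in the odd components of $s$. They give
\[
q(s)\,s_i\;C\,\frac{\p N}{\p p_i}(p)=0 .
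\]
The polynomials $q(s)s_i$ are linearly independent, so $CN(p)$ does not involve the even variables $p_i$. For $n\le2$ this is the first condition~\eqref{eq:C}. For $n\ge3$ the equation is $q(s)CN(s,p)=0$, and multiplication by $q$ is injective on linear forms. So $CN=0$, which is again the required condition. The second condition~\eqref{eq:C} follows in the same way from the second equation~\eqref{eq:31}.

Thus $D_C$ is invariant, and so is $D-D_C=\nu C''$. It remains to show that $C''=0$ when $n=2$. For the operator $\nu C''$, the second equation~\eqref{eq:31} shows that $N'(s)C''$ does not involve the even components of $s$. So $N'(s)C''$ is a multiple of $\nu(s)$. The only term of~\eqref{eq:22} having degree one in the odd components of $s$ is then $q(s)\nu(p)C''$. Hence $C''=0$.

Finally, for $n\neq2$ conditions~\eqref{eq:C} say that $C$ is a morphism and that $E'=q$ on its image. This is the last assertion.
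\end{proof}

\begin{rem}
The correction in dimension $2|2$ does occur, and it can be seen in \v{S}evera's construction. For $n=2$, multiplication by $\omega$ is injective on $1$-forms. So $d\,\omega^{-1}d$ is well defined on the $2$-forms annihilated by $\omega$, before passing to cohomology. These forms are spanned over functions by $dx^1dx^2$ and $\omega$. The operator kills the multiples of $\omega$, and it sends $\sigma\,dx^1dx^2$ to
\[
\pm(\Delta\sigma)\,dx^1dx^2\pm\frac{\p^2\sigma}{\p\xi_1\p\xi_2}\,\omega .
\]
It is therefore an invariant operator from half-densities to a reducible bundle, and both terms of~\eqref{eq:DC} are present in it.
\end{rem}

\section{Minors of a canonical transformation}

Let $V$ be a complex odd symplectic space and let $V=V_0\oplus V_1$ be a decomposition into Lagrangian subspaces. The indices need not indicate parity. The block-diagonal elements of $\Pe(V)$ form a subgroup $H\cong\GL(V_0)$, and $V_1\cong\Pi V_0^*$ as an $H$-module. As usual, matrices have entries in an arbitrary supercommutative algebra.

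Let $\rho$ be a finite-dimensional rational representation of $\Pe(V)$ in a superspace $W$; for instance, $W$ may be any subquotient of a space of tensors. Let $W=W'\oplus W''$ be a decomposition into $H$-submodules. Denote by $\rho(J)'$ the block of $\rho(J)$ that maps $W'$ to $W'$. We call
\[
\mu(J)=\Ber\rho(J)'
\]
an \emph{invariant minor}. It is a rational function on $\Pe(V)$, regular near the identity. Its restriction to $H$ is a rational character of $\GL(V_0)$, so it is the $k$-th power of the Berezinian for some integer $k$.

\begin{thm}\label{thm:minor}
For every representation $\rho$ and every $H$-invariant decomposition of its space,
\[
\Ber\rho(J)'=(\Ber J_{00})^k
\]
as rational functions on $\Pe(V)$. If $V_0$ is the even part of $V$, both sides are defined for all $J$, and the right-hand side is $(\det J_{00})^k$.
\end{thm}

The reason is a shortage of invariants. Let $\mathfrak m\subset\pe(V)$ consist of the off-diagonal elements
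\[
Z=\begin{pmatrix}0&Z_{01}\\ Z_{10}&0\end{pmatrix}.
\]

\begin{lm}\label{lm:inv}
Every $H$-invariant polynomial on $\mathfrak m$ is constant.
\end{lm}

\begin{proof}
We use the first fundamental theorem for $\GL(V_0)$~\cite{BR,Ser}: the invariant multilinear functions of vectors and covectors are linear combinations of complete contractions.

Up to a parity shift, $Z_{01}$ is a tensor in $V_0\otimes V_0$ and $Z_{10}$ is a tensor in $V_0^*\otimes V_0^*$. The condition $Z\in\pe(V)$ says that each of them is an eigenvector for the interchange of the two factors. By polarization, an invariant polynomial on $\mathfrak m$ is a combination of complete contractions of copies of $Z_{01}$ and $Z_{10}$. Such a contraction is a product of closed cycles in which the two tensors alternate. By their symmetry, each cycle equals
\[
\pm\str(Z_{01}Z_{10})^m=\pm\tfrac12\str Z^{2m}
\]
for some $m\ge1$.

Let $A^*$ denote the adjoint of a matrix $A$ with respect to the symplectic form. The form identifies $V$ with $\Pi V^*$, and parity reversion changes the sign of the supertrace. Hence $\str A^*=-\str A$. But $Z^*=-Z$, so $(Z^{2m})^*=Z^{2m}$ and $\str Z^{2m}=0$.
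\end{proof}

When $V_0$ is purely even, the lemma also follows from the classical decompositions of $\Lambda(S^2\C^n)$ and $\Lambda(\Lambda^2\C^n)$, which have no nontrivial constituent in common~\cite[I.5]{Ma}.

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
For $h\in H$ the matrix $\rho(h)$ is block-diagonal. Therefore
\begin{equation}\label{eq:equiv}
\mu(hJ)=\mu(h)\mu(J)=\mu(Jh).
\end{equation}
It follows that the function $Z\mapsto\mu(\exp Z)$ near $0\in\mathfrak m$ is invariant under conjugation by $H$. Apply Lemma~\ref{lm:inv} to the terms of its Taylor series. We find that $\mu(\exp Z)=1$.

Near the identity, every element of $\Pe(V)$ has the form $J=h\exp Z$. We conclude that $\mu(J)=\mu(h)=(\Ber h_{00})^k$. The function $\Ber J_{00}$ is itself an invariant minor, so the same argument gives $\Ber J_{00}=\Ber h_{00}$. This proves the identity near $J=1$. The underlying variety $\GL(n)$ of $\Pe(V)$ is irreducible, so the identity holds between rational functions.

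If $V_0$ is the even part, then $J$ belongs to $H$ modulo nilpotents. Hence $\rho(J)'$ and $J_{00}$ are always invertible.
\end{proof}

For $W'=W=V$ we have $k=2$, and we recover~\eqref{eq:KV}, that is, Theorems~3 and~4 of~\cite{KV}. The even and odd parts of an arbitrary $W$ give the following statement.

\begin{cor}
In any finite-dimensional rational representation of $\Pe(V)$, the determinants of the even-even block $\rho(J)_{00}$ and of the odd-odd block $\rho(J)_{11}$ are both multiplicative in $J$, and
\[
\Ber\rho(J)=\frac{\det\rho(J)_{00}}{\det\rho(J)_{11}} .
\]
\end{cor}

\begin{proof}
Take for $V_0$ the even part of $V$. By Theorem~\ref{thm:minor}, $\det J_{00}=\det h_{00}$ and $(\det J_{00})^2=\Ber J$. Thus $\det(JK)_{00}$ and $\det J_{00}\det K_{00}$ have the same square and agree at $J=K=1$, so $\det J_{00}$ is multiplicative. The three functions in the statement are powers of $\det J_{00}$, and the exponents are compared on $H$.
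\end{proof}

So the off-diagonal blocks may be omitted from the formula for the Berezinian, in every representation. How special is this to odd symplectic geometry?

Let $G$ be any complex affine algebraic supergroup, $H$ its even subgroup, and $\mathfrak g_1$ the odd part of its Lie superalgebra. Every point of $G$ is uniquely of the form $h\exp Z$, where $h\in H$ and $Z$ is an element of $\mathfrak g_1$ with odd coefficients. Invariant minors are defined as before.

\begin{thm}\label{thm:conv}
The following conditions are equivalent:
\begin{enumerate}
\item $\mu(h\exp Z)=\mu(h)$ for every invariant minor $\mu$ of every finite-dimensional rational representation of $G$;
\item $\Lambda^{2m}(\mathfrak g_1^*)^H=0$ for all $m\ge1$.
\end{enumerate}
They hold for $\Pe(n)$. They fail for $\GL(m|n)$ and $\mathrm{OSp}(m|2n)$ with $mn>0$, and for $\mathrm Q(n)$ and $\mathrm{SPe}(n)$ with $n\ge2$.
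\end{thm}

\begin{proof}
By~\eqref{eq:equiv}, $\mu(\exp Z)$ is an even invariant element of $\Lambda(\mathfrak g_1^*)$ with constant term $1$. So (2) implies (1).

Suppose that $\phi\in\Lambda^{2m}(\mathfrak g_1^*)^H$ is nonzero, $m\geq 1$. The regular function $f(h\exp Z)=1+\phi(Z)$ is invariant under $H$ on both sides. Let $W$ be the finite-dimensional representation generated by $f$ under right translations. It consists of functions that are $H$-invariant on the left. Therefore both $W'=\C f$ and $W''=\{w\in W\mid w(1)=0\}$ are $H$-submodules, and $W=W'\oplus W''$. The corresponding minor is $(\rho(J)f)(1)=f(J)$, which depends on $Z$. So (1) implies (2).

For $\Pe(n)$, condition (2) follows from Lemma~\ref{lm:inv}. For $\GL(m|n)$ and $\mathrm{OSp}(m|2n)$, the supertrace form gives a nonzero invariant in $\Lambda^2(\mathfrak g_1^*)$. For $\mathrm Q(n)$, regard $Z$ as an $n\times n$ matrix with odd entries and take $\tr Z\cdot\tr Z^3$. For $\mathrm{SPe}(n)$, the group $H=\mathrm{SL}(n)$ fixes the top exterior powers of both summands of $\mathfrak g_1$ and also their product. At least one of these three invariants has even degree.
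\end{proof}

\section{Universality of differential forms}\label{sec:forms}

We return to invariant operators between tensor bundles. It remains to describe those with a linear symbol. For them, equation~\eqref{eq:inv} splits into
\begin{gather}
D(p)E(\eta)+E'(\eta)D(p)=q(\eta,p)D(\eta),\label{eq:a}\\
D(\eta)E(\eta)=0.\label{eq:b}
\end{gather}

Let $\A$ be the Weyl--Clifford algebra generated by the differentials $dx^i$, $d\xi_i$ and the derivatives with respect to them. It is graded, $\A=\bigoplus\A_j$, with the differentials in degree $1$ and the derivatives in degree $-1$. Put
\[
u(p)=dx^ip_i+d\xi_i\pi^i,\qquad
\iota(p)=-\pi^i\frac{\p}{\p(dx^i)}-p_i\frac{\p}{\p(d\xi_i)} .
\]
Here $u(p)$ is odd, $\iota(p)$ is even, and $[u(\zeta),\iota(\eta)]=q(\eta,\zeta)$. It follows at once that
\[
E(p)=u(p)\iota(p)
\]
satisfies~\eqref{eq:rel}, and that $D=u$ satisfies \eqref{eq:a} and~\eqref{eq:b}.

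Thus we have a homomorphism $U\to\A_0$. Every $\A$-module $\M$ is the fibre of a tensor bundle, and this bundle carries the invariant operator $d$ with symbol $u(p)$. The module $\Omega$ of polynomials in the differentials gives differential forms. The module $\Sigma$ generated by $\delta(d\xi_1)\cdots\delta(d\xi_n)$ gives integral forms. Modules of more general functions of the differentials give pseudodifferential forms. In each case $d$ is the de Rham differential.

Suppose that $P_0\subset P$ and $P_0'\subset P'$ are $U$-submodules of $\M$, and that the coefficients of $u$ map $P$ to $P'$ and $P_0$ to $P_0'$. Then $d$ acts from the bundle with fibre $P/P_0$ to the bundle with fibre $P'/P_0'$. For any morphisms
\[
\psi\colon F\to P/P_0,\qquad \varphi\colon P'/P_0'\to F',
\]
the operator $\varphi\circ d\circ\psi$ is invariant. We say that it is \emph{induced by $d$ from $\M$}.

\begin{thm}\label{thm:first}
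Every invariant operator with linear symbol between two tensor bundles is induced by $d$ from some $\A$-module $\M$. If $n\ge2$ and $F$ is finite-dimensional, one can take for $\M$ a finite direct sum of copies of $\Omega$ and $\Sigma$, some of them with reversed parity.
\end{thm}

The proof has two parts. First we compute the universal solution of \eqref{eq:a} and~\eqref{eq:b}. Then we see what happens to it on finite-dimensional modules.

Let $Q$ be the $U$-bimodule generated by the coefficients of an odd linear form $\sD(p)$ subject to \eqref{eq:a} and~\eqref{eq:b}, where both $E$ and $E'$ now stand for the generating polynomial of $U$. Invariant operators with linear symbol are the same as morphisms $Q\otimes_UF\to F'$. The assignment $\sD\mapsto u$ defines a map of bimodules $\theta\colon Q\to\A_1$.

Consider the differential $\p=[\omega,\,\cdot\,]$ on $\A$. It has degree $2$, and
\[
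\p\iota(p)=u(p),\qquad \p u(p)=0,\qquad \p E(p)=0 .
\]
So $\p$ is an odd map of $U$-bimodules and $\p\theta=0$.

\begin{lm}\label{lm:Q}
The map $\theta$ is an isomorphism of $Q$ onto the centralizer of $\omega$ in $\A_1$. This centralizer equals $\p\A_{-1}\cong\A_{-1}/\p\A_{-3}$.
\end{lm}

\begin{proof}
Filter $\A$ by the number of factors $\iota$. Then $\gr\A$ is the free supercommutative algebra on the coefficients of $u$ and $\iota$, and $\p$ induces the Koszul differential on it. This differential has no cohomology except the constants. By induction on the filtration, $(\A,\p)$ is exact in all odd degrees. This proves the second assertion.

Filter $Q$ by the number of factors $E$. By~\eqref{eq:a}, the component $\gr_kQ$ is spanned by the coefficients of the products $\sD(c)E(b_1)\cdots E(b_k)$, where $c,b_1,\dots,b_k$ are covectors. By~\eqref{eq:rel}, the factors $E$ anticommute in $\gr Q$. Polarizing~\eqref{eq:b} gives
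\begin{equation}\label{eq:move}
\sD(c)E(c,a)=-\sD(a)E(c).
\end{equation}
In $\gr Q$ this rule can be applied to a factor $E$ in any position.

We claim that $\gr_kQ$ is spanned by the coefficients of
\begin{equation}\label{eq:span}
\sD(c)E(c,a_1)\cdots E(c,a_k).
\end{equation}
This is clear for $k=0$. By induction, it is enough to express through them the coefficients of
\[
T=\sD(c)E(c,a_1)\cdots E(c,a_{k-1})E(b).
\]
Differentiate~\eqref{eq:span} with respect to $c$ in the direction $b$, and then put $a_k=b$. The derivative of the factor $\sD(c)$ contributes $-T$, by~\eqref{eq:move}. The derivative of the last factor contributes $2T$. Each of the other $k-1$ factors contributes $T$, because
\begin{align*}
\sD(c)E(b,a)E(c,b)&=-\sD(b)E(b,a)E(c)=\sD(a)E(b)E(c)\\
&=-\sD(c)E(b)E(c,a)=\sD(c)E(c,a)E(b).
\end{align*}
The sum is $kT$, and the claim follows.

Expression~\eqref{eq:span} is multilinear and antisymmetric in $a_1,\dots,a_k$ and homogeneous of degree $k+1$ in $c$. So there is a linear map $\Phi\colon\gr\A_{-1}\to\gr Q$ with
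\[
\Phi\bigl(u(a_1)\cdots u(a_k)\,\iota(c)^{k+1}\bigr)=\sD(c)E(c,a_1)\cdots E(c,a_k).
\]
By the claim, $\Phi$ is surjective. The Koszul boundaries in $\gr\A_{-1}$ are spanned by the coefficients of the above arguments with $k\geq1$ and $a_1=c$. By~\eqref{eq:b}, $\Phi$ annihilates them.

Since $u(c)^2=0$, the map $\gr\theta$ sends~\eqref{eq:span} to
\[
u(c)u(a_1)\cdots u(a_k)\,\iota(c)^k=\frac1{k+1}\,\p\bigl(u(a_1)\cdots u(a_k)\,\iota(c)^{k+1}\bigr).
\]
So in each component $\gr\theta\circ\Phi$ is a nonzero multiple of the Koszul differential. If $\gr\theta(\Phi y)=0$, then $y$ is a Koszul cycle, hence a boundary, and $\Phi y=0$. Therefore $\gr\theta$ is injective. Its image consists of all Koszul boundaries in $\gr\A_1$, that is, of all Koszul cycles there. Induction on the filtration gives the first assertion.
\end{proof}

\begin{lm}\label{lm:fin}
Let $n\ge2$, and let $\M$ be an $\A$-module in which the root vectors of $\gl(n)$ act locally nilpotently. Then $\M$ is a direct sum of copies of $\Omega$ and $\Sigma$, up to parity.
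\end{lm}

\begin{proof}
Write $y_i=d\xi_i$ and $\p_i=\p/\p y_i$. The root vectors act as $dx^j\,\p/\p(dx^i)-y_i\p_j$ with $i\ne j$. The first summand is nilpotent and commutes with the second. Hence, given $v\in\M$, there is an $m$ such that $y_i^m\p_j^mv=0$ for all $i\ne j$. The operators $y_i^m\p_j^m$ then annihilate the whole space $S=\C[y_1\p_1,\dots,y_n\p_n]\,v$.

Put $a_i=y_i^m\p_i^m$ and $c_i=\p_i^my_i^m$. For $i\ne j$, we have on $S$
\[
\p_j^mc_i=0,\qquad y_i^ma_j=0,\qquad c_ia_j=0 .
\]
The operators $a_i$ and $c_i$ are polynomials in $y_i\p_i$, with roots $0,\dots,m-1$ and $-1,\dots,-m$ respectively. So $1=\alpha_ia_i+\gamma_ic_i$ for some polynomials $\alpha_i,\gamma_i$ in $y_i\p_i$ (no summation). Multiply these identities over $i$ and apply the result to $v$. The mixed terms vanish, and we are left with
\[
v=\prod_i(\gamma_ic_i)\,v+\prod_i(\alpha_ia_i)\,v .
\]
As $n\ge2$, the first summand is killed by all $\p_j^m$ and the second by all $y_j^m$.

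Thus $\M$ is the sum of the submodule on which all $\p_j$ are locally nilpotent and the submodule on which all $y_j$ are locally nilpotent. A module over the Weyl algebra of the first kind is a direct sum of copies of $\C[y]$, and one of the second kind is a direct sum of copies of the module generated by $\delta(y)$. (This is the algebraic Stone--von Neumann theorem, or Kashiwara's lemma for a point.) Finally, $\A$ is the tensor product of the Weyl algebra and the matrix algebra $\End\C[dx]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $D$ be given by a morphism $\varphi\colon Q\otimes_UF\to F'$. Suppose that we have a surjection of $U$-modules $\tilde F\to F$, with kernel $R$, for which the map
\begin{equation}\label{eq:inj}
\theta\otimes1\colon\ Q\otimes_U\tilde F\longrightarrow\M:=\A\otimes_U\tilde F
\end{equation}
is injective. Let $P$, $P_0$, $P'$, $P_0'$ be the images in $\M$ of $\tilde F$, $R$, $Q\otimes_U\tilde F$, $Q\otimes_UR$ respectively. The coefficients of $u$ map $P$ to $P'$ and $P_0$ to $P_0'$. There is an obvious surjection $\psi\colon F\to P/P_0$. By the injectivity of~\eqref{eq:inj}, we have $P'/P_0'\cong Q\otimes_UF$. By construction, $D=\varphi\circ d\circ\psi$.

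If $\tilde F$ is a free module, \eqref{eq:inj} is injective by Lemma~\ref{lm:Q}. This proves the first assertion.

Now let $n\ge2$ and $\dim F<\infty$. Take $\tilde F=U\otimes_{U(\gl(n))}F$, so that $\M=\A\otimes_{U(\gl(n))}F$. The root vectors of $\gl(n)$ act locally nilpotently on $\A$ by commutators and nilpotently on $F$. So Lemma~\ref{lm:fin} applies. As $\M$ is finitely generated, it is a finite sum of copies of $\Omega$ and $\Sigma$.

It remains to check the injectivity of~\eqref{eq:inj}. Put $\M_j=\A_j\otimes_{U(\gl(n))}F$. By Lemma~\ref{lm:Q} and the right exactness of the tensor product, we need the exactness of
\begin{equation}\label{eq:exact}
\M_{-3}\xrightarrow{\ \p\ }\M_{-1}\xrightarrow{\ \p\ }\M_1 .
\end{equation}
Consider the finite-dimensional spaces
\[
S_\Omega=\Hom_\A(\M,\Omega)=\Hom_{\gl(n)}(F,\Omega),\qquad S_\Sigma=\Hom_{\gl(n)}(F,\Sigma),
\]
in which maps of both parities are allowed. The modules $\Omega$ and $\Sigma$ are simple and non-isomorphic, and their endomorphisms are scalar. Hence evaluation is an isomorphism
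\[
\M\cong\Hom(S_\Omega,\Omega)\oplus\Hom(S_\Sigma,\Sigma).
\]
Under it, $\M_j$ consists of the maps that raise the degree of forms by $j$. Multiplication by $\omega$ makes $\Omega$, $\Sigma$, $S_\Omega$ and $S_\Sigma$ into complexes, and $\p$ becomes the usual differential on $\Hom$ of complexes.

The cohomology of $(\Omega,\omega)$ is spanned by $dx^1\cdots dx^n$, by the Koszul computation. The complex $(\Sigma,\omega)$ is the polynomial de Rham complex in the variables $\p/\p(d\xi_i)$, so its cohomology is spanned by $\delta(d\xi_1)\cdots\delta(d\xi_n)$. In both cases it lies in a single degree. Since $\Omega$ and $\Sigma$ are completely reducible over $\gl(n)$, the cohomology of $S_\Omega$ and of $S_\Sigma$ lies in the same respective degree. Therefore $(\M,\p)$ has cohomology only for $j=0$, and~\eqref{eq:exact} is exact.
\end{proof}

\begin{rem}
The condition $n\ge2$ in the second assertion cannot be dropped. For $n=1$ and any $\lambda\in\C$, equations \eqref{eq:a} and~\eqref{eq:b} show that $\p/\p\xi$ is an invariant operator from densities of weight $\lambda$ to densities of weight $\lambda-\frac12$. It can be induced from copies of $\Omega$ and $\Sigma$ only if $2\lambda$ is an integer, since $\gl(1)$ has integer eigenvalues on these modules.
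\end{rem}

Theorems~\ref{thm:order}, \ref{thm:second} and~\ref{thm:first} together list all invariant operators between tensor bundles. For densities the list is very short.

\begin{cor}
For $n\ge2$, an invariant operator from densities of weight $\lambda$ to densities of weight $\lambda'$ is zero unless $\lambda=\lambda'$. It is a scalar unless $\lambda=\lambda'=\frac12$, in which case it is a linear combination of $1$ and $\Delta$.
\end{cor}

\begin{proof}
A nonzero component $D_0$ forces $\lambda=\lambda'$. By~\eqref{eq:a}, the symbol $D_1$ is an $\mathfrak{sl}(n)$-invariant linear form, so it vanishes. For densities $Y=Y'=0$ and $N=(2\lambda-1)q$, and Theorem~\ref{thm:second} gives the rest.
\end{proof}

In the language of~\cite{KV}, the de Rham complex of a manifold $M$ of dimension at least $2$ is thus singled out by its symmetries. Among all bundles of densities on $\Pi T^*M$, it is the only one that has a non-scalar differential operator commuting with the canonical transformations, and that operator is essentially $d$.

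\end{document}
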